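\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Av}{Av}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\dd}{\mathscr{D}}
\newcommand{\Add}{\mathscr{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\eu}{\mathsf{eu}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Osph}{\mathcal{O}^{\mathrm{sph}}_{\kappa}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
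\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Semi-simplicity for admissible $\dd$-modules]{A short proof of the semi-simplicity criterion for admissible $\dd$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellamy and Boos determined the parameters for which the category of admissible $\dd$-modules on the framed cyclic quiver is semi-simple. These are also the parameters for which no non-zero admissible module vanishes on the regular locus. We give a short, direct proof of their theorem. The main step is that, at these parameters, the monodromic local systems on the orbits of the enhanced cyclic nilpotent cone are clean. This is read off from a resolution of Jacobson--Morozov type. The proof uses neither Hamiltonian reduction nor a count of simple objects. Cherednik and Hecke algebras are needed only to restate the criterion in terms of category $\mc{O}$.
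\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Admissible $\dd$-modules are the algebraic counterpart of Lusztig's character sheaves \cite{Gi}. Gan and Ginzburg \cite{GG} linked them to rational Cherednik algebras by working on $\mathfrak{gl}_n \times \C^n$, where equivariance can be twisted by a parameter. Bellamy and Boos \cite{BB2} developed this theory for the framed cyclic quiver, and their main theorem decides for which parameters the resulting category is semi-simple. They prove it by moving the question to the Cherednik algebra. The aim of this article is to answer it on the quiver itself, with little more than Jordan normal form and the standard functors on holonomic modules.

\subsection{Admissible $\dd$-modules}

Fix $n,\ell \ge 1$. Let $\V = \bigoplus_{i \in \Z/\ell} V_i$, with $\dim V_i = n$, and let $G = \prod_i \GL(V_i)$. The spaces
\[
R = \{ x \in \End(\V) \mid x V_i \subset V_{i+1} \}, \qquad R^{\vee} = \{ y \in \End(\V) \mid y V_i \subset V_{i-1} \}
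\]
are dual under the trace form, and $X = V_0 \times R$ is the representation space of the framed cyclic quiver. In $T^*X = V_0 \times R \times V_0^* \times R^{\vee}$, consider the closed subvariety
\[
\Lambda = \{ (v,x,w,y) \mid [x,y] + vw = 0, \ y \text{ is nilpotent} \}.
\]
Fix a character $\chi = \sum_i \chi_i \Tr_{V_i}$ of $\g = \mathrm{Lie}\, G$. A coherent $(G,\chi)$-monodromic $\dd_X$-module $M$ is \emph{admissible} if $\Ch(M) \subset \Lambda$ and the Euler vector field $\eu$ of $R$ acts locally finitely on its global sections. These modules form the category $\Add_{\chi}$.

\subsection{Semi-simplicity}

Let $\varepsilon_i$, for $i \in \Z/\ell$, be the standard basis of the lattice of dimension vectors, and put $\delta = \sum_i \varepsilon_i$. The set $\mathsf{R}^+$ of positive roots consists of the sums $\varepsilon_i + \varepsilon_{i+1} + \cdots + \varepsilon_j$, where $i \le j$ are integers. Write $\chi \cdot \alpha = \sum_i \chi_i \alpha_i$ and
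\[
\mc{R}_n = \{ \alpha \in \mathsf{R}^+ \mid \alpha_0 < n \} \cup \{ n \delta \}.
\]

Let $W = \Z_{\ell} \wr \mathfrak{S}_n$ act on $\h = \C^n$, so that $X /\!/ G = \h/W$. The open set $X^{\reg}$ consists of the cyclic points lying over $\h^{\reg}/W$. Explicitly, put $\mathbf{x} = x^{\ell}|_{V_0}$. Then $(v,x) \in X^{\reg}$ if $\C[\mathbf{x}] v = V_0$ and the eigenvalues of $\mathbf{x}$ are distinct and, when $\ell > 1$, non-zero. Finally, let $\Osph$ be category $\mc{O}$ for the spherical rational Cherednik algebra of $W$, at the parameter $\kappa$ attached to $\chi$ (see section \ref{sec:hecke}), and put $k = \chi \cdot \delta$.

\begin{theorem}[Bellamy--Boos {\cite[Theorem 1.10]{BB2}}]\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\Add_{\chi}$ is semi-simple.
\item[(b)] Every non-zero object of $\Add_{\chi}$ has non-zero restriction to $X^{\reg}$.
\item[(c)] $\Osph$ is semi-simple and $k \notin \Z$.
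\item[(d)] $\chi \cdot \alpha \notin \Z$ for all $\alpha \in \mc{R}_n$.
\end{enumerate}
\end{theorem}

The proof in \cite{BB2} counts the simple objects of $\Add_{\chi}$, using the parametrization of nilpotent orbits in \cite{BB1}. It then maps $\Add_{\chi}$ onto $\Osph$, using the radial parts isomorphism of Oblomkov and Gordon \cite{Ob,Go}, and compares the count with the one given by the Knizhnik--Zamolodchikov functor and Ariki's theorem. The case $k \in \Z$ needs a further computation of the dual of the Harish-Chandra module.

We prove (d) $\Rightarrow$ (a) $\Rightarrow$ (b) $\Rightarrow$ (d) without any of these tools. The remaining equivalence (c) $\Leftrightarrow$ (d) does not involve $\Add_{\chi}$. Here, as in \cite{BB2}, it is a translation of Ariki's criterion.

\subsection{Clean extensions}

The Fourier transform turns admissible modules into modules on $Y = V_0 \times R^{\vee}$ that are supported on the enhanced cyclic nilpotent cone
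\[
\N = \{ (v,y) \in Y \mid y \text{ is nilpotent} \}.
\]
Semi-simplicity is then a formal consequence of the following statement.

\begin{theorem}\label{thm:clean}
Assume that $\chi \cdot \alpha \notin \Z$ for all $\alpha \in \mc{R}_n$. Then every $(G,\chi)$-monodromic connection on a $G$-orbit in $\N$ is clean.
\end{theorem}

In \cite[\S 6.7]{BB2} cleanness appears as a corollary of the main results. We prove it first. The orbit closure has a resolution $G \times_P Y_{\ge 0}$, and this reduces the problem to the open orbit in a graded piece $Y_0$ of $Y$. Every point of $Y_0$ outside the open orbit is fixed by a one-parameter subgroup on which $\chi$ is not integral, so nothing can be supported there. For example, let $\ell = 1$ and take the open orbit of $\N$. Then $Y_0 = \C^n$, and the connection is generated by $(t_1 t_2^2 \cdots t_n^n)^{-\chi}$. It is clean on $Y_0$ exactly when none of $\chi, 2\chi, \dots, n\chi$ is an integer, which is condition (d).

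\subsection{Earlier work}

Several of our ingredients are known, and we include proofs of them in the form required. The material of section \ref{sec:admissible} goes back to Gan and Ginzburg \cite{GG}, and the projective modules used there appear in \cite{MN,BB2}. Lemma \ref{lem:normal} is a small part of the classification of enhanced nilpotent orbits \cite{AH,Tr,Jo}. Our nested strings are the diagonal hooks of the partitions that label indecomposable representations in \cite{BB1}; see also \cite{DGT}. The observation that unframed summands obstruct monodromic local systems is from \cite{BB2}.

The gradings in Lemma \ref{lem:good} are good gradings, given by pyramids, in the sense of Elashvili and Kac \cite{EK}. Extending a local system from the open orbit of a graded piece and then inducing is a technique of Lusztig \cite{Lu}, and the construction in section \ref{sec:bd} is a variant of parabolic induction. For stable polar representations, Bellamy, Nevins and Stafford \cite{BNS} deduce projectivity and torsion-freeness of the Harish-Chandra module from simplicity of the spherical algebra. Section \ref{sec:ab} relates similar properties, but does not use that algebra. To our knowledge, the direct proofs of Theorem \ref{thm:clean} and of (a) $\Rightarrow$ (b) $\Rightarrow$ (d) are new.

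\subsection{Outline of the article}

Section \ref{sec:monodromic} recalls the basic properties of monodromic modules. Section \ref{sec:quiver} contains the linear algebra and the proof of Theorem \ref{thm:clean}. In section \ref{sec:admissible} we pass from admissible modules to modules supported on $\N$. Theorem \ref{thm:main} is proved in section \ref{sec:ss}.

\section{Monodromic $\dd$-modules}\label{sec:monodromic}

\subsection{Notation}

We use the functors $f_*, f_!, f^*, f^!$ on bounded holonomic complexes, together with base change; see \cite{HTT}. The $\mc{O}$-module inverse image, which is a shift of $f^!$, is denoted $f^{\dagger}$. On an affine variety we identify a module with its global sections.

Let $i_z$ be the inclusion of a point $z$. A holonomic complex $F$ is zero if $i_z^! F = 0$ for all $z$. A connection $\mc{L}$ on a smooth locally closed subvariety $j \colon \Omega \hookrightarrow Z$ is \emph{clean} if $j_! \mc{L} \to j_* \mc{L}$ is an isomorphism. Equivalently, $i_z^! j_! \mc{L} = 0$ for all $z \notin \Omega$. Both extensions are then equal to the minimal extension $j_{!*} \mc{L}$.

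\subsection{Monodromic modules}

Let $H \subset G$ be a closed connected subgroup, and let $\mc{O}_H^{\chi}$ be the rank one connection on $H$ generated by $\prod_i \det(g_i)^{-\chi_i}$. Let $a \colon H \times Z \to Z$ be an action on a smooth variety, with differential $\nu \colon \mathrm{Lie}\, H \to \dd(Z)$. A $\dd_Z$-module, or a holonomic complex, $F$ is \emph{$(H,\chi)$-monodromic} if
\begin{equation}\label{eq:mono}
a^{\dagger} F \simeq \mc{O}_H^{\chi} \boxtimes F.
\end{equation}
When $H = G$ we simply say \emph{monodromic}. The following facts are standard.
\begin{enumerate}
\item[(M1)] Since $H$ is connected, the isomorphism \eqref{eq:mono} for a module can be chosen, in a unique way, to satisfy the cocycle condition. The $(H,\chi)$-monodromic modules form a full subcategory, closed under subquotients. If $Z$ is affine, they are the $\dd(Z)$-modules with a compatible rational action of $H$ whose differential is $\nu - \chi$.
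\item[(M2)] Property \eqref{eq:mono} passes from a complex to its cohomology modules. By base change, it is preserved by $f_*$ and $f_!$ for equivariant maps $f$.
\item[(M3)] Let $Z = H/K$ with $K$ connected. If $\chi$ integrates to a character of $K$, then there is a unique $(H,\chi)$-monodromic connection of rank one on $Z$, and every $(H,\chi)$-monodromic module is a direct sum of copies of it. Otherwise there are no non-zero such modules.
\end{enumerate}

For a one-parameter subgroup $\sigma \colon \C^{\times} \to H$, write $\chi(\sigma) = \chi(d\sigma(1))$.

\begin{lemma}\label{lem:vanish}
Let $F$ be an $(H,\chi)$-monodromic holonomic complex. If $z$ is fixed by a one-parameter subgroup $\sigma$ of $H$ with $\chi(\sigma) \notin \Z$, then $i_z^! F = 0$.
\end{lemma}

\begin{proof}
Pull \eqref{eq:mono} back to $\C^{\times} \times \{ z \}$. This gives $\mc{O}_{\C^{\times}} \otimes i_z^! F \simeq \mc{O}_{\C^{\times}} t^{-\chi(\sigma)} \otimes i_z^! F$, and the two rank one connections are not isomorphic.
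\end{proof}

\section{The framed cyclic quiver}\label{sec:quiver}

\subsection{Strings and gradings}

Let $(v,y) \in \N$. A \emph{string} is a subspace of $\V$ with a basis $e, ye, \dots, y^m e$, where $e$ lies in one of the $V_i$ and $y^{m+1} e = 0$. Its dimension vector is a positive root. By the graded form of Jordan's theorem, $\V$ is a direct sum of strings $B_1, \dots, B_r$. We write $v = \sum_i v_i$ with $v_i \in B_i$.

By a \emph{grading} we mean a decomposition $\V = \bigoplus_{d \in \Z} \V(d)$ with $\V(d) \subset V_{-d}$. Let $\End_m$ be the space of endomorphisms of degree $m$. For $m \in \ell \Z$, put
\[
\g_m = \End_m, \qquad Y_m = \V(m) \times \End_{m+1}.
\]
Then $\g = \bigoplus \g_m$, $Y = \bigoplus Y_m$ and $\g_m Y_{m'} \subset Y_{m+m'}$. Let $P = LU$ be the parabolic subgroup of $G$ with $\mathrm{Lie}\, L = \g_0$ and $\mathrm{Lie}\, U = \g_{>0}$.

If $(v,y) \in Y_0$, then the strings can be chosen to be graded, so that $B_i$ occupies an interval $[p_i,q_i]$ of degrees. We call $(v,y) \in Y_0$ \emph{nested} if they can be chosen with every $v_i \neq 0$ and
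\[
p_1 < p_2 < \cdots < p_r \le 0 \le q_r < \cdots < q_2 < q_1.
\]

\begin{lemma}\label{lem:normal}
\begin{enumerate}
\item[(a)] The group $G$ has finitely many orbits on $\N$, and the stabilizers are connected. Each point of $\N$ lies in $Y_0$ for some grading.
\item[(b)] Fix a grading. The nested points form at most one $L$-orbit. Every other point of $Y_0$ is fixed by a one-parameter subgroup $\sigma$ of $L$ such that $\chi(\sigma) = \chi \cdot \alpha$ for some $\alpha \in \mc{R}_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a). Let $e_i$ be the first basis vector of $B_i$. If $v_i \neq 0$, then $v_i = y^b h(y^{\ell}) e_i$ for a polynomial $h$ with $h(0) \neq 0$. Replacing $e_i$ by $h(y^{\ell}) e_i$, we may assume that $v_i$ is one of the basis vectors of $B_i$. There are finitely many configurations of this form. To obtain the grading, grade each string so that $y$ has degree one, placing $v_i$ in degree zero whenever it is non-zero. The stabilizer is connected because it is open in the affine space $\{ g \in \g \mid gv = v, \ gy = yg \}$.

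Part (b). For a nested point, $[p_i,q_i]$ is the set of $d$ with $\dim \V(d) \ge i$. Hence any two nested points are conjugate under $L$.

Suppose that $(v,y) \in Y_0$ is not nested. We claim that the graded strings can be chosen with some $v_j = 0$. Indeed, if all $v_i$ are non-zero, then all the intervals contain $0$, and there are $i \neq j$ with $p_i \ge p_j$ and $q_i \ge q_j$. Then there is a map $\phi \colon B_i \to B_j$ of degree zero that commutes with $y$ and sends $v_i$ to $v_j$. Replacing $B_i$ by $(1+\phi) B_i$ proves the claim.

Among the strings with $v_j = 0$, choose one whose dimension vector $\alpha$ has $\alpha_0$ minimal. If $\alpha_0 = n$, then any other string would meet $V_0$ trivially, contrary to minimality; so $\alpha = n\delta$. Thus $\alpha \in \mc{R}_n$ in all cases. Let $\sigma$ scale $B_j$ and fix the other strings.
\end{proof}

\begin{lemma}\label{lem:good}
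Let $z = (v,y) \in Y_0$ be nested. Then the stabilizer $G_z$ is contained in $P$, the orbit $Lz$ is open in $Y_0$, and $Pz = Lz \times Y_{>0}$.
\end{lemma}

\begin{proof}
Consider a non-zero map $B_i \to B_j$ of degree $m$ that commutes with $y$. The image of the generator is non-zero, and is killed by $y^{q_i - p_i + 1}$. Hence $p_i + m \ge p_j$ and $q_i + m \ge q_j$. The intervals are nested or equal, so $m \ge 0$. Thus the centralizer of $y$ lies in $\End_{\ge 0}$, and $G_z \subset P$.

In other words, $\ad y$ is injective on $\End_m$ for $m < 0$. Transposing with respect to the trace form, we see that $\ad y \colon \End_m \to \End_{m+1}$ is surjective for $m \ge 0$. Moreover, if $\mathrm{pr}_i$ is the projection onto $B_i$, then $y^m \mathrm{pr}_i \in \End_m$ commutes with $y$, and the vectors $y^m \mathrm{pr}_i (v)$ span $\V(m)$. Therefore $\g_m z = Y_m$ for all $m \ge 0$ in $\ell \Z$. It follows that $Lz$ is open in $Y_0$ and that $Uz$ is open in $z + Y_{>0}$. Orbits of unipotent groups on affine varieties are closed, so $Uz = z + Y_{>0}$.
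\end{proof}

\subsection{The proof of Theorem \ref{thm:clean}}

Let $\mc{L}$ be a monodromic connection on an orbit $j \colon \Omega = Gz \hookrightarrow Y$ in $\N$. By (M3) we may assume that it has rank one. Choose a grading with $z \in Y_0$. Lemmas \ref{lem:vanish} and \ref{lem:normal}(b) show that $z$ is nested. By Lemma \ref{lem:good}, $j$ factors as
\[
\Omega \simeq G \times_P Pz \ \hookrightarrow \ G \times_P Y_{\ge 0} \ \longrightarrow \ Y,
\]
where the first map is an open embedding and the second is proper. It therefore suffices to show that $\mc{L}$ is clean on $G \times_P Y_{\ge 0}$.

This can be checked after pulling back along the smooth surjection from $G \times Y_0 \times Y_{>0}$. The preimage of $\Omega$ is $G \times Lz \times Y_{>0}$, and $\mc{L}$ pulls back to $\mc{O}_G^{\chi} \boxtimes \mc{L}|_{Pz}$. Put $\mc{L}_0 = \mc{L}|_{Lz}$. Both $\mc{L}|_{Pz}$ and $\mc{L}_0 \boxtimes \mc{O}_{Y_{>0}}$ are $(P,\chi)$-monodromic of rank one, so they are isomorphic by (M3). Thus it remains to show that $\mc{L}_0$ is clean for $j_0 \colon Lz \hookrightarrow Y_0$.

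The complex $j_{0!} \mc{L}_0$ is $(L,\chi)$-monodromic. By Lemma \ref{lem:normal}(b) and the hypothesis on $\chi$, Lemma \ref{lem:vanish} applies at every point $z' \in Y_0 \smallsetminus Lz$. Hence $i_{z'}^! j_{0!} \mc{L}_0 = 0$ at all such points, as required. \qed

\section{Admissible $\dd$-modules}\label{sec:admissible}

In this section $\chi$ is arbitrary. Put $S = \C[R]^G$ and $S^{\vee} = \C[R^{\vee}]^G$. Each is a polynomial ring in $n$ homogeneous generators, the coefficients of the characteristic polynomial of $x^{\ell}$, respectively $y^{\ell}$, on $V_0$. Denote the generators of $S^{\vee}$ by $f_1, \dots, f_n$, and the ideal they generate by $S^{\vee}_+$. We regard $S$ as a subalgebra of $\dd(X)^G$, and likewise $S^{\vee}$, acting by constant coefficient operators.

\subsection{The Lagrangian}

The variety $\Lambda$ is the zero set of the moment map $\mu = [x,y] + vw$ and of $f_1, \dots, f_n$. We give it the reduced structure.

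\begin{lemma}\label{lem:Lambda}
\begin{enumerate}
\item[(a)] We have $\dim \Lambda = \dim X$, and the components of $\mu$, followed by $f_1, \dots, f_n$, form a regular sequence in $\C[T^*X]$.
\item[(b)] The map $S \to \C[\Lambda]^G$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a). Under $T^*X \simeq T^*Y$, the variety $\Lambda$ is the union of the conormal bundles to the finitely many orbits in $\N$. So it has dimension and codimension $\dim X$. It is cut out by $\dim G + n = \dim X$ homogeneous equations, which therefore form a regular sequence.

Part (b). By the first fundamental theorem of invariant theory \cite{LP}, $\C[T^*X]^G$ is generated by the functions $\Tr(p|_{V_i})$ and $w(pv)$, where $p$ is a word in $x,y$ that preserves the $V_i$. Two matrices whose commutator has rank at most one are simultaneously triangularizable \cite{Gu}. At a point of $\Lambda$ we may thus take $x$ triangular and $y$ strictly triangular. Then $w(pv) = -\Tr(p[x,y]) = 0$, and $p$ is nilpotent if it involves $y$. The remaining generators lie in $S$.
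\end{proof}

\subsection{Isotypic components}

Let $E$ be a finite-dimensional $G$-module. For a monodromic $\dd(X)$-module $M$, put $M_E = \Hom_G(E,M)$. This is a module over $\dd(X)^G$. The exact functor $M \mapsto M_E$ is represented by
\[
\ms{P} = \dd(X) \otimes_{U(\g)} (E \otimes \C_{\chi}).
\]
Hence $\ms{P}$ is projective among monodromic modules. The action of $\dd(X)^G$ on $M_E$ comes from its action on $\ms{P}$ by right multiplication.

\begin{lemma}\label{lem:adm}
Let $M$ be a coherent monodromic $\dd_X$-module.
\begin{enumerate}
\item[(a)] If $M$ is admissible, then $M_E$ is a finitely generated $S$-module. It is the direct sum of finite-dimensional generalized eigenspaces $M_E(c)$ of $\eu$, and the real parts of the eigenvalues $c$ are bounded below.
\item[(b)] $M$ is admissible if and only if $S^{\vee}_+$ acts locally nilpotently on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
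Part (a). Choose a $G$-stable good filtration. Then $\gr M$ has a finite filtration whose quotients are finitely generated equivariant $\C[\Lambda]$-modules. The isotypic components of these are finitely generated over $\C[\Lambda]^G$, by Hilbert's theorem, and hence over $S$, by Lemma \ref{lem:Lambda}(b). So $M_E$ is finitely generated over $S$. The rest follows, since $\eu$ is locally finite and the generators of $S$ raise its eigenvalues.

Part (b). Each $f_i$ lowers the eigenvalues of $\eu$. If $M$ is admissible, $f_i$ therefore acts locally nilpotently on every $M_E$, and so on $M$.

Conversely, suppose that $S^{\vee}_+$ acts locally nilpotently. Take the good filtration generated by a finite-dimensional $G$-stable generating subspace. Then $\gr M$ is killed by $\mu$ and by a power of each $f_i$. So $\Ch(M) \subset \Lambda$, and $M$ is holonomic. The same reasoning shows that $\ms{P}/\ms{P} (S^{\vee}_+)^m$ is holonomic. Hence the subspace
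\[
\{ u \in M_E \mid (S^{\vee}_+)^m u = 0 \} = \Hom (\ms{P}/\ms{P} (S^{\vee}_+)^m, M)
\]
is finite-dimensional. These subspaces are stable under $\eu$ and exhaust $M_E$, so $\eu$ is locally finite.
\end{proof}

\subsection{Orbital modules}

The Fourier transform $\F$ along $R$ is induced by a $G$-equivariant isomorphism $\dd(X) \simeq \dd(Y)$. This isomorphism respects $\nu$, because $G$ acts on $R$ with determinant one. It carries the operators $f_i$ to the functions $f_i$, whose zero set is $\N$. Call a coherent monodromic $\dd_Y$-module \emph{orbital} if it is supported on $\N$. Lemma \ref{lem:adm}(b) now gives:

\begin{corollary}\label{cor:orb}
The functor $\F$ is an equivalence between $\Add_{\chi}$ and the category of orbital modules. Both categories consist of holonomic modules, and both are closed under extensions among monodromic modules.
\end{corollary}

\section{Semi-simplicity}\label{sec:ss}

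Theorem \ref{thm:main} is the combination of the four propositions of this section.

\subsection{Splitting off an orbit}

\begin{proposition}
Condition \textup{(d)} implies \textup{(a)}.
\end{proposition}

\begin{proof}
Let $N$ be a non-zero orbital module, and let $j \colon \Omega \hookrightarrow Y$ be an orbit that is open in its support. By (M3), $\mc{L} = j^! N = j^* N$ is a direct sum of rank one connections. The composite of the adjunction maps
\[
j_! \mc{L} \longrightarrow N \longrightarrow j_* \mc{L}
\]
is an isomorphism by Theorem \ref{thm:clean}. So the semi-simple module $j_{!*} \mc{L}$ is a direct summand of $N$, and its complement is supported on fewer orbits. By induction, $N$ is semi-simple. Now apply Corollary \ref{cor:orb}.
\end{proof}

\subsection{Restriction to the regular locus}\label{sec:ab}

\begin{proposition}\label{prop:ab}
Condition \textup{(a)} implies \textup{(b)}.
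\end{proposition}

\begin{proof}
Assume that $\Add_{\chi}$ is semi-simple.

\emph{Step 1: $\chi \cdot \delta \notin \Z$.} Suppose otherwise, and choose $y \in R^{\vee}$ for which $\V$ is a single string. The stabilizer of $y$ is the product of the scalars and a unipotent group. By (M3), the orbit $j \colon Gy \hookrightarrow R^{\vee}$ carries a monodromic connection $\mc{L}$ of rank one. Then $N = \mc{O}_{V_0} \boxtimes j_{!*} \mc{L}$ is a simple orbital module. On $V_0 \times Gy$, the semi-invariant
\[
s = \det(v, y^{\ell} v, \dots, y^{(n-1)\ell} v)
\]
has zeros but does not vanish identically. So $N \to N[s^{-1}]$ is a proper inclusion of orbital modules. It does not split, since its cokernel is $s$-torsion and $N[s^{-1}]$ has no $s$-torsion. This contradicts our assumption.

\emph{Step 2: if $M \neq 0$ is admissible and $0 \neq \Delta \in S$ is homogeneous, then $M[\Delta^{-1}] \neq 0$.} Choose $E$ with $M_E \neq 0$. Filter the Chevalley--Eilenberg complex of $\dd(X) \otimes E \otimes \C_{\chi}$ by the order of differential operators. Its associated graded is the Koszul complex of $\mu$ on $\C[T^*X] \otimes E$. By Lemma \ref{lem:Lambda}(a), it follows that $\gr \ms{P} = \C[T^*X]/(\mu) \otimes E$, and that $f_1, \dots, f_n$ is a regular sequence on this module. Hence the Koszul complex of $f_1, \dots, f_n$ on $\ms{P}$ is a projective resolution of the admissible module $\ms{G} = \ms{P}/\ms{P} S^{\vee}_+$. Applying $\Hom(-,M)$ to it gives
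\[
\Ext^1_{S^{\vee}}(\C, M_E) = \Ext^1(\ms{G}, M) = 0.
\]
Here the second group is computed among monodromic modules, and it vanishes by Corollary \ref{cor:orb} and semi-simplicity.

By Lemma \ref{lem:adm}(a), the graded dual $M_E^* = \bigoplus_c M_E(c)^*$ is a graded $S^{\vee}$-module that is bounded below. Dualizing the Koszul complex shows that $\Tor_1^{S^{\vee}}(\C, M_E^*) = 0$. So $M_E^*$ is free, by the graded Nakayama lemma. Therefore the function
\[
h(t) = \sum_{\mathrm{Re}\, c \le t} \dim M_E(c)
\]
grows at least as fast as a positive multiple of $t^n$. On the other hand, if $M[\Delta^{-1}] = 0$, then $M_E$ is a finitely generated graded module over $S/(\Delta^m)$ for some $m$. This forces $h(t) = O(t^{n-1})$, a contradiction.

\emph{Step 3.} Let $\Delta$ be the product of the determinant and the discriminant of $\mathbf{x}$. By Step 2, $i_z^! M \neq 0$ at some point $z = (v,x)$ with $\Delta(x) \neq 0$. The eigenlines of $\mathbf{x}$ split $\V$ into $n$ subspaces that are stable under $x$, each of dimension vector $\delta$. If the component of $v$ in one of them were zero, then scaling that summand would fix $z$. This is impossible by Step 1 and Lemma \ref{lem:vanish}. So $v$ is cyclic, $z \in X^{\reg}$, and $M|_{X^{\reg}} \neq 0$.
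\end{proof}

\begin{remark}
Admissibility is essential in (b). Let $\ell = 1$ and $n = 2$, and take $x \neq 0$ nilpotent and $0 \neq v \in \ker x$. This point of $X$ is not cyclic, but its stabilizer is unipotent. So its orbit carries a monodromic connection for every $\chi$. Thus the assertion in \cite[\S 5.3]{BB2}, that under (d) no monodromic module is supported on the non-cyclic locus, is too strong. It is used there in the treatment of (b); we have not used it.
\end{remark}

\subsection{Modules supported off the regular locus}\label{sec:bd}

\begin{proposition}
Condition \textup{(b)} implies \textup{(d)}.
\end{proposition}

\begin{proof}
Suppose that $\chi \cdot \alpha \in \Z$ for some $\alpha \in \mc{R}_n$. The root $\alpha$ is the dimension vector of a string of length at most $n\ell$. Prolonging this string to length $n\ell$, we obtain $y \in R^{\vee}$ for which $\V$ is a single string, and a $y$-stable subspace $\V' \subsetneq \V$ such that $\V/\V'$ has dimension vector $\alpha$. If $\alpha = n\delta$, then $\V' = 0$ and we put $v = 0$. Otherwise $\alpha_0 < n$, and we choose $0 \neq v \in \V' \cap V_0$. Put $z = (v,y)$ and
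\[
\mathfrak{n} = \{ \eta \in R^{\vee} \mid \eta \V \subset \V', \ \eta \V' = 0 \}, \qquad A = \{ v \} \times (y + \mathfrak{n}) \subset \N.
\]
Let $\ms{E}$ be the direct image of $\mc{O}_A$ to $Y$. For a holonomic module $F$ on $Y$ or on $X$, write $\Av(F) = a_*(\mc{O}_G^{\chi} \boxtimes F)$. By (M2), the cohomology modules of $\Av(\ms{E})$ are orbital. It suffices to show that $\Av(\ms{E}) \neq 0$ and that $\F^{-1} \Av(\ms{E})$ vanishes on $X^{\reg}$.

The fibre of $a \colon G \times A \to Y$ over $z$ is $K = \{ g \in G \mid g^{-1} z \in A \}$. Since $y$ is a single Jordan block, $\V'$ is the only $y$-stable subspace of its dimension. So $K$ is the group of elements that fix $v$, preserve $\V'$, and commute with $y$ on both $\V'$ and $\V/\V'$. Such an element has a single eigenvalue $t$ on $\V/\V'$. It is unipotent on $\V'$, since either $\V' = 0$ or it fixes $v \neq 0$. Hence $\mc{O}_G^{\chi}|_K$ is generated by $t^{-\chi \cdot \alpha}$, and is trivial. By base change, $i_z^! \Av(\ms{E})$ is a shift of the de Rham cohomology of $K$, which is non-zero.

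The action map is the composite of the automorphism $(g,z') \mapsto (g,gz')$ of $G \times Y$, which is linear along $R^{\vee}$, and the projection to $Y$. The Fourier transform commutes with both, so $\F^{-1} \Av(\ms{E}) \simeq \Av(\F^{-1} \ms{E})$. Derivatives along $\mathfrak{n}$ act locally nilpotently on $\ms{E}$. Therefore $\F^{-1} \ms{E}$ is supported on
\[
\{ v \} \times \mathfrak{n}^{\perp} = \{ v \} \times \{ x \in R \mid x \V' \subset \V' \}.
\]
At these points $v$ does not generate $\V$ under $x$, whereas at points of $X^{\reg}$ it does. As $X^{\reg}$ is open and $G$-stable, $\Av(\F^{-1} \ms{E})$ vanishes on it.
\end{proof}

\subsection{The cyclotomic Hecke algebra}\label{sec:hecke}

We follow the conventions of \cite{BC} and \cite[\S 6]{BB2}. The parameter $\kappa$ of the rational Cherednik algebra $\mathsf{H}_{\kappa}$ consists of $k = \chi \cdot \delta$ and numbers $\kappa_j$, for $j \in \Z/\ell$, with sum zero and
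\[
\kappa_j - \kappa_{j+1} = \chi_j - 1/\ell \qquad (1 \le j \le \ell-1).
\]
Let $e \in \C W$ be the trivial idempotent. The categories $\mc{O}_{\kappa}$ and $\Osph$ consist of the finitely generated modules over $\mathsf{H}_{\kappa}$ and $e \mathsf{H}_{\kappa} e$, respectively, on which $\C[\h^*]^W_+$ acts locally nilpotently. The associated Hecke algebra $\mc{H}$ is the Ariki--Koike algebra with parameters
\[
q = \exp(-2\pi\sqrt{-1}\, k), \qquad u_j = \exp\bigl(2\pi\sqrt{-1}\,(\kappa_j - j/\ell)\bigr) \quad (1 \le j \le \ell).
\]
We quote two results, which were not used above.
\begin{enumerate}
\item[(H1)] The Knizhnik--Zamolodchikov functor identifies the category of finite-dimensional $\mc{H}$-modules with the quotient of $\mc{O}_{\kappa}$ by the modules that vanish on $\h^{\reg}$ \cite[Theorem 5.14]{GGOR}. If $\mc{H}$ is semi-simple, then so is $\mc{O}_{\kappa}$ \cite[Theorem 6.6]{BC}.
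\item[(H2)] The algebra $\mc{H}$ is semi-simple if and only if $1 + q + \cdots + q^{m-1} \neq 0$ for $1 \le m \le n$, and $u_i \neq q^d u_j$ for $i < j$ and $|d| < n$ \cite{Ar}.
\end{enumerate}

\begin{proposition}
Conditions \textup{(c)} and \textup{(d)} are equivalent.
\end{proposition}

\begin{proof}
The functor $M \mapsto eM$ makes $\Osph$ a Serre quotient of $\mc{O}_{\kappa}$. A module killed by this functor vanishes on $\h^{\reg}$, since $W$ acts freely there. So the category of $\mc{H}$-modules is in turn a quotient of $\Osph$. Quotients of semi-simple categories are semi-simple, so (H1) shows that $\Osph$ is semi-simple if and only if $\mc{H}$ is.

For $1 \le i < j \le \ell$, put $\beta_{ij} = \varepsilon_i + \cdots + \varepsilon_{j-1}$. Then $u_i/u_j = \exp(2\pi\sqrt{-1}\, \chi \cdot \beta_{ij})$. By (H2), condition (c) says that $\chi \cdot \alpha \notin \Z$ whenever
\[
\alpha = m\delta \quad (1 \le m \le n) \qquad \text{or} \qquad \alpha = \beta_{ij} + d\delta \quad (|d| < n).
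\]
Up to sign, these are exactly the elements of $\mc{R}_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH}
P.~N. Achar and A.~Henderson.
Orbit closures in the enhanced nilpotent cone.
\emph{Adv. Math.}, 219:27--62, 2008.

\bibitem{Ar}
S.~Ariki.
On the semi-simplicity of the Hecke algebra of $(\Z/r\Z) \wr \mathfrak{S}_n$.
\emph{J. Algebra}, 169:216--225, 1994.

\bibitem{BB1}
G.~Bellamy and M.~Boos.
The (cyclic) enhanced nilpotent cone via quiver representations.
\emph{Manuscripta Math.}, 161, 2020. arXiv:1609.04525.

\bibitem{BB2}
G.~Bellamy and M.~Boos.
Semi-simplicity of the category of admissible $\dd$-modules.
arXiv:1709.08986. Our references are to the arXiv version.

\bibitem{BNS}
G.~Bellamy, T.~Nevins and J.~T. Stafford.
Invariant holonomic systems on symmetric spaces and other polar representations.
arXiv:2109.11387.

\bibitem{BC}
Y.~Berest and O.~Chalykh.
Quasi-invariants of complex reflection groups.
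\emph{Compos. Math.}, 147:965--1002, 2011.

\bibitem{DGT}
G.~Dobrovolska, V.~Ginzburg and R.~Travkin.
Moduli spaces, indecomposable objects and potentials over a finite field.
arXiv:1612.01733.

\bibitem{EK}
A.~G. Elashvili and V.~G. Kac.
Classification of good gradings of simple Lie algebras.
In \emph{Lie groups and invariant theory}, Amer. Math. Soc. Transl. Ser. 2, vol. 213, pages 85--104, 2005.

\bibitem{GG}
W.~L. Gan and V.~Ginzburg.
Almost-commuting variety, $\dd$-modules, and Cherednik algebras.
\emph{Int. Math. Res. Pap.}, Art. ID 26439, 2006.

\bibitem{Gi}
V.~Ginzburg.
Admissible modules on a symmetric space.
\emph{Ast\'erisque}, 173--174:199--255, 1989.

\bibitem{GGOR}
V.~Ginzburg, N.~Guay, E.~Opdam and R.~Rouquier.
On the category $\mc{O}$ for rational Cherednik algebras.
\emph{Invent. Math.}, 154:617--651, 2003.

\bibitem{Go}
I.~G. Gordon.
A remark on rational Cherednik algebras and differential operators on the cyclic quiver.
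\emph{Glasg. Math. J.}, 48:145--160, 2006.

\bibitem{Gu}
R.~M. Guralnick.
A note on pairs of matrices with rank one commutator.
\emph{Linear and Multilinear Algebra}, 8:97--99, 1979.

\bibitem{HTT}
R.~Hotta, K.~Takeuchi and T.~Tanisaki.
\emph{$D$-modules, Perverse Sheaves, and Representation Theory}.
Progress in Mathematics, vol. 236. Birkh\"auser, 2008.

\bibitem{Jo}
C.~P. Johnson.
Enhanced nilpotent representations of a cyclic quiver.
arXiv:1004.3595.

\bibitem{LP}
L.~Le Bruyn and C.~Procesi.
Semisimple representations of quivers.
\emph{Trans. Amer. Math. Soc.}, 317:585--598, 1990.

\bibitem{Lu}
G.~Lusztig.
Study of perverse sheaves arising from graded Lie algebras.
\emph{Adv. Math.}, 112:147--217, 1995.

\bibitem{MN}
K.~McGerty and T.~Nevins.
Derived equivalence for quantum symplectic resolutions.
\emph{Selecta Math. (N.S.)}, 20:675--717, 2014.

\bibitem{Ob}
A.~Oblomkov.
Deformed Harish-Chandra homomorphism for the cyclic quiver.
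\emph{Math. Res. Lett.}, 14:359--372, 2007.

\bibitem{Tr}
R.~Travkin.
Mirabolic Robinson--Schensted--Knuth correspondence.
\emph{Selecta Math. (N.S.)}, 14:727--758, 2009.

\end{thebibliography}

\end{document}
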